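\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\lleq}{\mathrel{\triangleleft}}
\newcommand{\lud}{\preccurlyeq_{\scriptscriptstyle LU}^{\scriptscriptstyle d}}
\newcommand{\md}{\preccurlyeq_{\scriptscriptstyle M}^{\scriptscriptstyle d}}
\newcommand{\Gg}{\mathcal{G}}

\begin{document}

\title{\textbf{Zone simulation with diagonal constraints:\\
a short proof of NP-completeness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Reachability algorithms for timed automata discard a zone $Z$ when it
  is simulated by a zone $Z'$ seen earlier. For automata with diagonal
  constraints, Gastin, Mukherjee and Srivathsan introduced a simulation
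  $\lud$ and proved that deciding $Z \not\lud Z'$ is NP-complete. We
  give a short proof of their theorem. The lower bound is a reduction
  from Independent Set with two clocks per vertex. Each direction is
  proved by writing down one valuation, and no theorem on integral
  witnesses is needed. The reduction works for every fixed maximal
  constant $M \ge 0$, where the original one assumes $M > 3$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A timed automaton~\cite{AD94} measures time with real-valued
\emph{clocks}, which its transitions can test and reset. A test that
involves two clocks, such as $x - y \le 2$, is a \emph{diagonal
  constraint}. The usual way to decide reachability is to explore
\emph{zones}, which are sets of clock valuations given by bounds on
clocks and on their differences. To make the exploration finite, a new
zone is dropped when an old one simulates it. This comparison is made
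very often, so its cost matters.

Without diagonal constraints one can use the $LU$ simulation
of~\cite{BBLP06}, and two zones can then be compared in quadratic
time~\cite{HSW16}. Diagonal constraints make the classical abstractions
unsound~\cite{Bouyer04}. Gastin, Mukherjee and Srivathsan~\cite{GMS18}
defined a simulation $\lud$ that handles them, and showed that deciding
$Z \not\lud Z'$ is $\NP$-complete. Their lower bound holds for
topologically closed zones and for the special case $\md$ in which all
bounds come from one fixed constant $M > 3$.

In this paper we prove the same theorem, for every $M \ge 0$, by a
simpler argument (Theorem~\ref{thm:main}). Each vertex of a graph
becomes a pair of clocks. The zone $Z$ ensures that the pairs whose two
clocks are less than one time unit apart form an independent set, and
the zone $Z'$ counts these pairs. The outside results we use are the
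$\NP$-hardness of Independent Set and, for membership in $\NP$, two
textbook facts about linear inequalities.

\textbf{Related work:} The hardness proof in~\cite{GMS18} is from 3-SAT.
It uses three clocks per occurrence of a literal, separator clocks
between clauses, and a border between the positive and negative literals
of each clause. Only valuations with integral differences encode
assignments, so one must also show that non-simulation has an integral
witness. This is done by normalizing negative cycles and by an exchange
argument on permutations. We keep one idea from that proof: small groups
of clocks that lie far apart can be moved relative to each other. Our
encoding is different, and it reads an independent set off \emph{every}
real valuation of $Z$. This is why the integrality step disappears. Our
upper bound uses the negative cycle witness of~\cite{GMS18}. There we
only shorten the presentation, by leaving out the SMT encoding, and
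cover strict constraints at the same time.

The later paper~\cite{GMS19} studies simulations parameterized by sets
of guards, and obtains its hardness result by a reduction from the
problem of~\cite{GMS18}. A related test for one-clock alternating timed
automata is shown to be hard in~\cite{BSV25}, by a reduction from
monotone 3-SAT. The area is surveyed in~\cite{BGHSS22}. We know of no
earlier hardness proof for $\lud$ other than that of~\cite{GMS18}.

\textbf{Organization of the paper:} Sections~\ref{sec:preliminaries}
and~\ref{sec:simulation} define zones and the relation $\lud$.
Membership in $\NP$ is proved in Section~\ref{sec:algorithm} and
hardness in Section~\ref{sec:hardness}. Section~\ref{sec:conclusion}
notes what else the reduction gives. The Appendix contains two
complements, which the main theorem does not use.

\section{Preliminaries}
\label{sec:preliminaries}

Let $X$ be a finite set of \emph{clocks} that contains a special clock
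$0$. A \emph{valuation} is a map $v : X \to \mathbb{R}_{\ge 0}$ with
$v(0) = 0$. We abbreviate $v(x) - v(y)$ to $v(x-y)$. A \emph{difference
  constraint} has the form $x - y \lleq c$, where $x, y \in X$ are
distinct, ${\lleq} \in \{<, \le\}$ and $c \in \mathbb{R}$.

A \emph{zone} is the set of valuations that satisfy a finite list of
difference constraints with integer constants. We always take the list
to include $0 - x \le 0$ for each non-zero clock $x$. In inputs,
integers are written in binary. A zone is \emph{topologically closed} if
it can be given by non-strict constraints. It is \emph{closed under
  delay} if it is stable under adding the same $\delta \ge 0$ to all
non-zero clocks.

A \emph{cycle} is a sequence of difference constraints
\[
  z_1 - z_2 \lleq_1 c_1, \quad z_2 - z_3 \lleq_2 c_2, \quad \dots, \quad
  z_m - z_1 \lleq_m c_m
\]
on distinct clocks $z_1, \dots, z_m$. It is \emph{negative} if
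$\sum_i c_i < 0$, or if $\sum_i c_i = 0$ and some $\lleq_i$ is strict.
The following facts are used for the upper bound and play no part in the
lower bound.

\begin{fact}[{\cite[Section 24.4]{CLRS}}]
  \label{fact:cycle}
  A finite set of difference constraints has a real solution iff it
  contains no negative cycle.
\end{fact}

\begin{fact}[\cite{Khachiyan79}]
  \label{fact:lp}
  One can decide in polynomial time whether a finite system of strict
  and non-strict linear inequalities with integer coefficients has a
  real solution.
\end{fact}

Both are usually stated for non-strict inequalities. To get the versions
above, replace every ``$< c$'' by ``$\le c - \varepsilon$''. In
Fact~\ref{fact:cycle}, a small enough $\varepsilon > 0$ creates no new
negative cycle. In Fact~\ref{fact:lp}, maximize $\varepsilon$ subject to
$\varepsilon \le 1$ and test whether the optimum is positive.

\section{The simulation relation for diagonal constraints}
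\label{sec:simulation}

The two definitions below are those of~\cite{GMS18}.

\begin{definition}[LU-bounds]
  An \emph{$LU$-bounds function} gives each ordered pair of distinct
  clocks $x, y$ either two integers $L(x-y) \le U(x-y)$, or the values
  $L(x-y) = \infty$ and $U(x-y) = -\infty$. It must satisfy
  $L(x-0) = U(0-x) = 0$ for every non-zero clock $x$.
\end{definition}

\begin{definition}[LU-preorder]
  \label{def:preorder}
  For valuations $v, v'$ we write $v \lud v'$ if, for all distinct
  $x, y \in X$,
  \begin{align*}
    v(x-y) < L(x-y) &\implies v'(x-y) < L(x-y), \\
    L(x-y) \le v(x-y) \le U(x-y) &\implies v'(x-y) \le v(x-y).
  \end{align*}
  For zones we write $Z \lud Z'$ if every $v \in Z$ has some $v' \in Z'$
  with $v \lud v'$.
\end{definition}

For an integer $M \ge 0$, let $\md$ be the relation obtained by taking
$L = -M$ and $U = M$ everywhere, apart from the prescribed values
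$L(x-0) = U(0-x) = 0$. We need two properties of it.

\begin{lemma}
  \label{lem:basic}
  Let $v, v'$ be valuations.
  \begin{itemize}
  \item[(a)] If $v \md v'$ and $v(y-x) \le 0$, then $v'(y-x) \le 0$.
  \item[(b)] Let $B_0, \dots, B_n$ be a partition of $X$ into blocks.
    Suppose that $v$ and $v'$ agree on the differences inside each
    block, and that in both valuations every clock of $B_i$ exceeds
    every clock of $B_{i-1}$ by more than $M$, for $1 \le i \le n$. Then
    $v \md v'$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) Since $L(y-x) \le 0 \le U(y-x)$, one of the two implications of
  Definition~\ref{def:preorder} applies, and either one gives
  $v'(y-x) \le 0$.

  (b) Each difference of clocks is the same in $v$ and $v'$, or above
  $M$ in both, or below $-M$ in both. All bounds lie in $[-M, M]$, so
  the two implications hold in each case.
\end{proof}

\section{An $\NP$ algorithm for $Z \not\lud Z'$}
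\label{sec:algorithm}

The input consists of zones $Z, Z'$ and an $LU$-bounds function. For a
given valuation $v$, the requirement ``$v' \in Z'$ and $v \lud v'$'' is
a set $D(v)$ of difference constraints on $v'$. It is produced by three
rules, of which the last two concern the pairs with finite bounds:
\begin{description}
\item[Rule 1.] Include each constraint of $Z'$.
\item[Rule 2.] Include $x - y < L(x-y)$, under the condition
  $v(x-y) < L(x-y)$.
\item[Rule 3.] Include $x - y \le v(x-y)$, under the condition
  $L(x-y) \le v(x-y) \le U(x-y)$.
\end{description}

\begin{theorem}
  \label{thm:np}
  Deciding $Z \not\lud Z'$ is in $\NP$.
\end{theorem}
\begin{proof}
  A real solution of $D(v)$ becomes a valuation when it is translated so
  that clock $0$ has value $0$. So by Fact~\ref{fact:cycle},
  $Z \not\lud Z'$ iff $D(v)$ contains a negative cycle for some
  $v \in Z$.

  Leave $v$ unknown. Guess the clocks of the cycle and, for each of its
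  at most $|X|$ steps, either a constraint of $Z'$ on that pair of
  clocks or one of Rules 2 and 3. It remains to decide whether some
  $v \in Z$ meets the conditions of the guessed rules and makes the sum
  of the right-hand sides $< 0$ (or $\le 0$, if a guessed constraint is
  strict). This is a system of linear inequalities of polynomial size in
  the values of $v$, so Fact~\ref{fact:lp} applies.
\end{proof}

\section{Checking $Z \not\lud Z'$ is $\NP$-hard}
\label{sec:hardness}

Fix any integer $M \ge 0$. We show that the problem is already hard for
$\md$.

\subsection{Reduction from Independent Set}

An instance of Independent Set is a simple undirected graph $H$ on the
vertices $1, \dots, n$ and an integer $k$ with $1 \le k \le n$. The
question is whether $H$ has $k$ pairwise non-adjacent vertices. This is
the Clique problem for the complement graph, and it is
$\NP$-complete~\cite{Karp72}.

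\textbf{Notation.} Besides $0$, we use a reference clock $x_0$ and two
clocks $x_i, y_i$ for each vertex $i$. Let $K = M + 4$. To keep the
pairs far apart, we work with the shifted coordinates
\[
  a_i = x_i - x_0 - iK, \qquad b_i = y_i - x_0 - iK - 1
  \qquad (1 \le i \le n),
\]
and we put $a_0 = 0$. Then
\begin{equation}
  \label{eq:differences}
  y_i - x_i = 1 + b_i - a_i, \qquad x_i - x_{i-1} = K + a_i - a_{i-1}.
\end{equation}
A valuation is determined by these coordinates and the value of $x_0$.

\textbf{Construction of $Z$.} This zone describes the graph:
\[
  0 \le a_i, b_i \le 1 \ \text{ for each vertex } i, \qquad
  a_i \le b_j \text{ and } a_j \le b_i \ \text{ for each edge } \{i,j\}.
\]

\textbf{Construction of $Z'$.} This zone makes $a_0, \dots, a_n$ a
counter that stays below $k$:
\[
  a_{i-1} \le a_i \text{ and } a_{i-1} \le b_i
  \ \text{ for each vertex } i, \qquad a_n \le k - 1.
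\]

Written in terms of clocks, each of these inequalities is a non-strict
difference constraint between non-zero clocks, with an integer constant.
So $Z$ and $Z'$ are topologically closed zones, they are closed under
delay, and they can be computed in polynomial time.

\begin{theorem}
  \label{thm:reduction}
  The graph $H$ has an independent set of size $k$ iff $Z \not\md Z'$.
\end{theorem}
\begin{proof}
  We write $a_i, b_i$ for the coordinates of $v$, and $a'_i, b'_i$ for
  those of $v'$.

  Suppose that $S$ is an independent set of size $k$. Define $v$ by
  $v(x_0) = 0$ and
  \[
    (a_i, b_i) = (1, 0) \ \text{ for } i \in S, \qquad
    (a_i, b_i) = (0, 1) \ \text{ for the other vertices } i.
  \]
  An inequality $a_i \le b_j$ fails only when both $i$ and $j$ are in
  $S$, so $v \in Z$. Assume that $v \md v'$ for some $v' \in Z'$. For
  $i \in S$ we have $v(y_i - x_i) = 0$, hence $v'(y_i - x_i) \le 0$ by
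  Lemma~\ref{lem:basic}(a). By \eqref{eq:differences} this gives
  $a'_i \ge b'_i + 1 \ge a'_{i-1} + 1$. For the other vertices,
  $a'_i \ge a'_{i-1}$. Thus $a'_n \ge k$, which contradicts $v' \in Z'$.
  Hence $Z \not\md Z'$.

  Now suppose that $H$ has no independent set of size $k$, and take any
  $v \in Z$. The set of vertices
  \[
    S = \{\, i \mid a_i > b_i \,\}
  \]
  is independent, because an edge $\{i,j\}$ inside $S$ would give
  $a_i \le b_j < a_j \le b_i < a_i$. So $|S| \le k - 1$. Define $v'$ by
  $v'(x_0) = v(x_0)$ and
  \[
    a'_i = |S \cap \{1, \dots, i\}|, \qquad b'_i = a'_i + b_i - a_i .
  \]
  This is a valuation, since $a'_i \ge 0$ and $b'_i \ge -1$. The
  sequence $a'_i$ is non-decreasing and ends at $|S| \le k-1$. For
  $i \in S$ we have $b'_i \ge a'_i - 1 = a'_{i-1}$, and for $i \notin S$
  we have $b'_i \ge a'_i = a'_{i-1}$. Hence $v' \in Z'$.

  Finally, consider the blocks
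  $\{0, x_0\}, \{x_1, y_1\}, \dots, \{x_n, y_n\}$. By
  \eqref{eq:differences}, $v$ and $v'$ agree on the differences inside
  each block, and both satisfy $0 \le y_i - x_i \le 2$ and
  $x_i - x_{i-1} \ge K - 1$. So in both, each block lies at least
  $K - 3 > M$ above the previous one. Lemma~\ref{lem:basic}(b) gives
  $v \md v'$. Hence $Z \md Z'$.
\end{proof}

Theorems~\ref{thm:np} and~\ref{thm:reduction} together prove the main
result.

\begin{theorem}
  \label{thm:main}
  Given zones $Z, Z'$ and an $LU$-bounds function, deciding
  $Z \not\lud Z'$ is $\NP$-complete. For every fixed $M \ge 0$, deciding
  $Z \not\md Z'$ is $\NP$-complete, even for zones that are
  topologically closed and closed under delay.
\end{theorem}

\section{Conclusion}
\label{sec:conclusion}

We have reproved the $\NP$-completeness theorem of~\cite{GMS18}, with a
lower bound that uses neither distance graphs nor integral witnesses.
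For fixed $M$ the constants in the reduction are $O(n)$, so hardness
persists when they are written in unary.

The reduction asks little of the simulation. One direction needs the
guards $y_i - x_i \le 0$ to be preserved, and the other needs distant
blocks to be movable. So it applies unchanged to the relation
$\sqsubseteq_{\Gg}$ of~\cite{GMS19} with
$\Gg = \{y_i - x_i \le 0 \mid 1 \le i \le n\}$. For this set,
$v \sqsubseteq_{\Gg} v'$ says that $v'$ satisfies each constraint of
$\Gg$ that $v$ satisfies. Hence that test is hard even when the guards
only compare disjoint pairs of clocks, with constant $0$.

\appendix

\section{Appendix for Section~\ref{sec:simulation}}

For completeness, we check the properties that allow $\lud$ to be used
in a reachability algorithm. Both propositions are from~\cite{GMS18}.
The first proof takes the viewpoint of~\cite{GMS19}, where a simulation
is defined by the constraints it preserves. The second condenses the
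argument of~\cite{GMS18}.

\begin{proposition}
  The relation $\lud$ is a preorder. If $v \lud v'$ and $v$ satisfies
  $x - y \lleq c$ with $L(x-y) \le c \le U(x-y)$, then so does $v'$. The
  relation is preserved when the same delay is applied to both
  valuations. It is also preserved when the same clocks are reset to $0$
  in both, provided that $U(x-y) \le U(x-0)$ and $L(0-y) \le L(x-y)$ for
  all distinct non-zero $x, y$.
\end{proposition}
\begin{proof}
  Call $x - y \lleq c$, with $c$ real, \emph{admissible} if
  $L(x-y) \le c \le U(x-y)$ or if it is trivial, that is, true for all
  valuations or for none. Then $v \lud v'$ iff $v'$ satisfies every
  admissible constraint that $v$ satisfies. The forward implication is
  proved like Lemma~\ref{lem:basic}(a). For the converse, use the
  constraints of Rules 2 and 3. This gives the first two claims.

  For the last two, it suffices that preimages of admissible constraints
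  are admissible. This is clear for trivial ones. Since
  $L(x-0) = U(0-y) = 0$, the constraint $x - 0 \lleq c$ is admissible
  whenever $c \le U(x-0)$, and $0 - y \lleq c$ is admissible whenever
  $c \ge L(0-y)$. Taking the preimage under a delay lowers $c$ in the
  former, raises $c$ in the latter, and leaves other constraints alone.
  Under a reset, $x - y \lleq c$ is unchanged, or becomes trivial, or
  becomes $x - 0 \lleq c$ or $0 - y \lleq c$. These are admissible by
  the hypothesis on the bounds.
\end{proof}

\begin{proposition}
  For every $LU$-bounds function there is an $N$ such that every
  sequence of more than $N$ zones $Z_1, Z_2, \dots$ has indices $i < j$
  with $Z_j \lud Z_i$.
\end{proposition}
\begin{proof}
  Let $W(Z')$ be the set of valuations that no member of $Z'$ simulates.
  By the proof of Theorem~\ref{thm:np}, it is a union of sets, one for
  each guess. Each set is defined by some conditions of Rules 2 and 3
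  and by one inequality $s(v) \lleq c$, where $c$ is an integer and
  $s(v)$ is the sum of the right-hand sides from Rule 3. Over all zones
  $Z'$, there are finitely many choices for the conditions and for $s$.
  The conditions bound $s(v)$ on both sides, so varying $c$ yields only
  finitely many sets. Hence $W$ takes a finite number $N$ of values. A
  longer sequence has $i < j$ with $W(Z_i) = W(Z_j)$. By reflexivity,
  $Z_j$ is disjoint from $W(Z_j) = W(Z_i)$, which means $Z_j \lud Z_i$.
\end{proof}

\section{Appendix for Section~\ref{sec:hardness}}

For $M \ge 1$ there is a second reduction, with one clock per vertex, in
which $Z'$ is a cube. A graph has \emph{bandwidth at most $k$} if its
vertices can be numbered $1, \dots, n$ so that $|i - j| \le k$ for every
edge $\{i,j\}$. Given the graph and $k$, deciding this is
$\NP$-complete~\cite{Papadimitriou76}.

\begin{proposition}
  Let $M \ge 1$ and let $H$ be a graph on the vertices $1, \dots, n$.
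  Over the clocks $0, x_1, \dots, x_n$, define $Z$ by
  $|x_i - x_j| \le kM$ for all edges $\{i,j\}$, and $Z'$ by $x_i \le nM$
  for all $i$. Then $H$ has bandwidth at most $k$ iff $Z \not\md Z'$.
\end{proposition}
\begin{proof}
  If the bandwidth is at most $k$, number the vertices accordingly and
  put $v(x_i) = iM + 1$. Then $v \in Z$. If $v \md v'$, then
  Definition~\ref{def:preorder} gives $v'(x_1) > M$ and
  $v'(x_i - x_{i-1}) \ge M$ for $i \ge 2$. So $v'(x_n) > nM$ and
  $v' \notin Z'$.

  If the bandwidth exceeds $k$, take $v \in Z$ and number the vertices
  so that $v(x_1) \le \dots \le v(x_n)$. Consider the gaps
  $g_1 = v(x_1)$ and $g_i = v(x_i - x_{i-1})$ for $i \ge 2$. Some gap
  $g_p$ is smaller than $M$, since otherwise every edge would satisfy
  $|i-j|\,M \le |v(x_i - x_j)| \le kM$. Put $\varepsilon = (M - g_p)/n$
  and let $v'$ be the valuation with gaps $\min(g_i, M + \varepsilon)$.
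  Cutting into blocks at the gaps larger than $M$, we get $v \md v'$
  from Lemma~\ref{lem:basic}(b). Moreover
  $v'(x_n) \le g_p + (n-1)(M + \varepsilon) \le nM$, so $v' \in Z'$.
\end{proof}

\end{document}
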